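# The approximation threshold of the directed Hausdorff distance between two imprecise point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest possible directed Hausdorff distance from one set of imprecise points to another, where an imprecise point is a disc in the plane. If the first set is precise, the best approximation factor achievable in polynomial time is 3, unless P=NP. For two imprecise sets, Knauer, Löffler, Scherfenberg and Wolle left the approximability open. We show that no constant factor is possible if the discs of the first set may meet each other, or may meet those of the second. If neither happens and each set has a common radius, we determine the best factor exactly. It is 4.377… for equal radii, an explicit function of the ratio of the radii when the first radius is the smaller one, and 7.543… in the worst case over all ratios. For arbitrary radii we give a 7.699-approximation. We also compute the largest possible distance in optimal time for arbitrary discs.

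## 1 Introduction

The Hausdorff distance is a standard way to compare two point sets. When the points come from measurements, each is known only to lie in some region, and the distance can take a whole interval of values. The two ends of this interval say how similar the sets could be, and how different.

The lower end is the difficult one. One point of the second set may have to be close to several points of the first, and deciding which ones is a combinatorial problem. In this paper, we study how well it can be solved when *both* sets are imprecise.

### 1.1 Related Work

Knauer et al. [9] introduced the problem for discs. For a precise set $P$ and an imprecise set $\tilde Q$, they prove that the tight lower bound is NP-hard to approximate within any factor below 3. They attain factor 3 for disjoint unit discs and factor 4 in general. For two imprecise sets they have no algorithm for the lower bound, and they compute the upper bound in quadratic time.

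The 3-approximation of Chen et al. [3] for the matroid centre problem selects well-separated representatives and matches them to centres. This argument carries over to precise $P$ and arbitrary discs $\tilde Q$, so we regard the threshold 3 for that case as known. Factor 3 is also best possible for the Euclidean matroid supplier problem [10].

Huang et al. [6] consider $k$-centre clustering of disjoint discs, where the centres may be placed anywhere. They give an $8.46\ldots$-approximation and prove hardness below about $6.99$. Neither bound transfers to our problem, but, like them and like [9], we rely on an extremal configuration of three touching discs.

Our reduction uses chains in the manner of [4, 9]. Our rounding procedure combines the counting argument of Lenstra et al. [11] with repeated modification of a linear program, as in iterative rounding (see, e.g., [13]).

### 1.2 Contribution

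We call an instance $(\tilde P,\tilde Q)$ *separated* if every disc of $\tilde P$ is disjoint from all other discs of both sets. Discs of $\tilde Q$ may overlap each other. We call it *uniform with ratio $r$* if, after scaling, all discs of $\tilde Q$ have radius 1 and all discs of $\tilde P$ have radius $r$.

A class of instances has *threshold* $\beta$ if it admits a polynomial-time $\beta$-approximation and every smaller constant factor is NP-hard. Table 1 lists our results for the lower bound.

| setting | approximability of $h_{\min}(\tilde P,\tilde Q)$ |
|---|---|
| pairwise disjoint unit discs | threshold $\alpha(1)=4.377\ldots$ |
| separated, uniform with ratio $0<r\le1$ | threshold $\alpha(r)$ |
| separated, uniform, ratio part of the input | threshold $\alpha^*=7.543\ldots$ |
| separated, arbitrary radii | NP-hard below $\alpha^*$, $7.699$-approximable |
| unit discs, either half of separation dropped | every constant factor is NP-hard |

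**Table 1.** The function $\alpha$ is defined in (2), and $\alpha^*$ is its maximum on $(0,1]$.

Section 2 reduces the time for the upper bound from quadratic to optimal. Section 3 contains the hardness results. Section 4 gives the approximation algorithms and ends with the main theorem, Theorem 5. The reduction is verified in the appendix.

### 1.3 Preliminaries

Let $\tilde P$ and $\tilde Q$ consist of $m$ and $n$ closed discs. A *realisation* picks one point in each disc. We write $h_{\min}$ and $h_{\max}$ for the minimum and maximum, over all realisations $P$ and $Q$, of
$$h(P,Q)=\max_{p\in P}\min_{q\in Q}|p-q|.$$
Our algorithms use the real RAM, in which algebraic problems of constant size take constant time. Our hard instances have rational coordinates.

We call the discs of $\tilde P$ *clients* and those of $\tilde Q$ *servers*, and use the same letter for a client and its centre. A point *$\delta$-serves* a client if its distance to that disc is at most $\delta$. The *cost* of a realisation $Q$ is the least $\delta\ge0$ for which every client is $\delta$-served by some point of $Q$. The points of $P$ can be placed independently, so $h_{\min}$ is the minimum cost.

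For $r>0$ define
$$K=1+r,\quad H=\sqrt{1+2r},\quad t=H-1,\quad \delta_0=\sqrt{r^2+t^2}-r,\quad L=\sqrt{r^2+(H+K+\delta_0)^2}.$$
These satisfy
$$K^2=r^2+H^2,\qquad 2r=t^2+2t,\qquad t^2=\delta_0^2+2r\delta_0. \tag{1}$$
Put
$$A(r)=1+\frac{2r}{\delta_0},\qquad B(r)=\frac{L-2r}{2\delta_0},\qquad \alpha(r)=\min\{A(r),B(r)\}. \tag{2}$$

To interpret these numbers, place a unit server at the origin and two clients of radius $r$ at $(\pm r,H)$. The three discs touch, and the point $(0,1)$ $\delta_0$-serves both clients. The point $(0,-1)$ $\delta_0$-serves a third client at $(0,-K-\delta_0)$. Any point that $\delta_0$-serves one of the first two clients $A\delta_0$-serves the other. Serving one of them and the third client from a single point costs at least $B\delta_0$.

By (1),
$$\frac1{\delta_0}=\frac1t+\frac12+\sqrt{\Big(\frac1t+\frac12\Big)^2+\frac1{t^2}},\qquad \frac{\delta_0}{r}=\sqrt{1+\frac4{(2+t)^2}}-1.$$
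So $\delta_0$ and $A$ are strictly increasing in $r$, and $\delta_0<r/2$. We have $\delta_0(1)=\sqrt{5-2\sqrt3}-1=0.2393\ldots$

## 2 Algorithm for the tight upper bound

In this section the discs are arbitrary. Let the servers have centres $o_j$ and radii $s_j$, and let $U$ be the union of the clients. As in [9], we have
$$h_{\max}=\max_{x\in U}f(x),\qquad f(x)=\min_j\,(|x-o_j|+s_j).$$
The minimisation diagram of $f$ is an additively weighted Voronoi diagram. It has $O(n)$ straight or hyperbolic edges and can be built in $O(n\log n)$ time [5]. Point location then evaluates $f$ in $O(\log n)$ time, which disposes of the clients of radius zero. The boundary of $U$ has $O(m)$ arcs [8] and can be built in $O(m\log m)$ time [7].

**Maxima inside cells.** For each client $c$, find a site $o$ whose cell contains its centre, and evaluate $f$ at a point of the client farthest from $o$.

This finds the maximum if no maximiser lies on an edge. Indeed, let $x$ be a maximiser, lying in a client $c$ and having the unique nearest site $o$. Then $x$ locally maximises the distance to $o$ within the client, so $c$ lies on the segment $ox$. By the triangle inequality, $o$ is also the unique nearest site of $c$. If $c\ne o$, we have evaluated $f$ at $x$. If $c=o$, then $f$ is constant along the client's boundary from $x$ until an edge is met. By assumption none is met, so every boundary point is a maximiser.

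**Maxima on edges.** Here we use the sweep of Alt et al. [1]. Clip the edges to a box containing $U$, and rotate so that none is a vertical segment. Cut each edge into $O(1)$ pieces that are $x$-monotone and along which $f$ is monotone. Direct each piece so that $f$ decreases. Only its first point in $U$ matters.

Point location identifies the pieces that start in $U$. Sweep the remaining rightward pieces, together with the arcs of $\partial U$, from left to right. At the first intersection of a piece with $\partial U$, evaluate $f$ and delete the piece. Pieces do not cross each other, and neither do arcs, so there are $O(m+n)$ events. A second sweep handles the leftward pieces.

**Theorem 1.** *For arbitrary sets of $m$ and $n$ discs, $h_{\max}(\tilde P,\tilde Q)$ can be computed in $O((m+n)\log(m+n))$ time.*

For $m=n$ this is optimal in the algebraic computation tree model, because $h(P,Q)=0$ means $P\subseteq Q$, and testing inclusion takes $\Omega(n\log n)$ time [2].

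## 3 Hardness of approximating tight lower bounds

We reduce from PLANAR 3-SAT [12], with at most three literals per clause. We may assume that each variable occurs twice positively and once negatively. To achieve this, first eliminate variables that occur only once. Replace each other variable by one copy per occurrence, joined by a cycle of implications in the cyclic order of its edges. Then negate copies where necessary.

Fix positive rational constants $r\le1$, $\eta\ge1$, $w$, $\delta$ and $T$. Put $M=1+r+\delta$, and assume

- (H1) $w^2+(\eta-1)^2\le(r+\delta)^2$,
- (H2) $T\le 2w+\delta$,
- (H3) $4(r+T)^2\le w^2+(\eta+M)^2$,
- (H4) $T<1+\delta$.

By (H4), $\mu:=r+\max\{1,T\}$ is less than $M$. All clients will have radius $r$ and all servers radius 1.

The incidence graph of the formula is planar with maximum degree three, so we can compute a planar orthogonal grid drawing of polynomial size [14]. Refine the grid and reroute near each variable so that its positive edges leave to the left and right, and its negative edge leaves downwards. Both cyclic orders can be handled, as the positive edges are interchangeable. Scale by a large constant, so that all segments are long and disjoint segments are far apart.

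For each variable, take coordinates in which its vertex is $(0,\eta)$. Place a server at the origin and three clients, called *ports*, at
$$a=(-w,\eta),\qquad b=(w,\eta),\qquad c=(0,-M).$$
Also place a client at every bend and every clause vertex.

Each edge now runs from a port to a clause through straight *pieces* whose ends are clients. Divide each piece into an even number of steps. The first two and last two have length $M$, and the others have length in $(\mu,M]$. This is possible because a sufficiently large remaining length $\Lambda$ can be split into $2\lceil\Lambda/(2M)\rceil$ equal steps. Place servers and clients alternately at the division points, beginning with a server. This turns each edge into a *chain*.

**Lemma 1.** *If the formula is satisfiable, then $h_{\min}\le\delta$. Otherwise $h_{\min}\ge T$. Moreover:*

1. *if $w>r$, the clients are pairwise disjoint;*
2. *if $w^2+\eta^2>(1+r)^2$, no client meets a server;*
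3. *if $M>\sqrt2$ and $w+M>\sqrt3$, the servers are pairwise disjoint.*

The proof is in Appendix A. It remains to choose the constants.

**Theorem 2.** *Let $r\in(0,1]$ be rational and $1\le\beta<\alpha(r)$. It is NP-hard to approximate $h_{\min}$ within factor $\beta$ on separated uniform instances with ratio $r$. For $r\ge1/3$ this holds even if all discs are pairwise disjoint.*

*Proof.* Choose rationals $\delta>\delta_0$ and $T$ with $\beta\delta<T<\alpha(r)\delta_0$. Since $r^2+t^2=(r+\delta_0)^2$, there are rationals $w>r$ and $\eta>H$ satisfying (H1).

Condition (H2) follows from $T<A\delta_0=2r+\delta_0$. From $T<B\delta_0$ we get $2(r+T)<L$, which gives (H3). It also gives (H4), because $L\le 2K+\delta_0$ by the triangle inequality. Lemma 1 now provides the gap and shows that the instance is separated.

For $r\ge1/3$ we have $r+\delta_0>0.44$. Hence $M>1.44$ and $w+M>1.77$, and the servers are disjoint too. □

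Neither half of the separation assumption can be dropped.

**Theorem 3.** *For unit discs, approximating $h_{\min}$ within any constant factor is NP-hard. This holds if the only intersections are between a client and a server, and also if the only intersections are between two clients.*

*Proof.* Let $r=1$. In the first case take $w=1+\delta$, $\eta=1$ and $T=1/2$. In the second take $w\le1/2$, $\eta=2$, $\delta=w^2/2$ and $T=2w$. Conditions (H1)–(H4) hold, as do the hypotheses of the two relevant disjointness statements of Lemma 1. The gaps $T/\delta$ are $1/(2\delta)$ and $4/w$, which can be made arbitrarily large. □

## 4 Approximation algorithms for tight lower bounds

We first reduce the problem to one in which the target value $\delta$ is given. We then show how to reach the factors $A(r)$ and $B(r)$, and finally combine the results.

### 4.1 Subalgorithm CANDIDATES

As in [9], there are few possible optimal values. For a server $S$ and a set $C$ of clients, let $d(S,C)$ be the least $\delta\ge 0$ for which one point of $S$ $\delta$-serves all of $C$. Then $h_{\min}=d(S,C)$ for some $S$ and $C$, and by Helly's theorem we may take $|C|\le3$. Trying these $O(nm^3)$ values and keeping the best realisation gives the following.

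**Lemma 2.** *Suppose that a polynomial-time algorithm, given any $\delta\ge h_{\min}$, returns a realisation of cost at most $\beta\delta$. Then there is a polynomial-time $\beta$-approximation.*

From now on we assume that $\delta\ge h_{\min}$ is given. In a separated instance this implies $\delta>0$.

### 4.2 Algorithm REPRESENTATIVES

This algorithm refines that of [3]. Call two clients *linked* if one point of some server $\delta$-serves both. Scan the clients by nondecreasing radius, and keep a client unless it is linked to one already kept.

An optimal realisation serves the kept clients from distinct servers. So bipartite matching finds a realisation that $\delta$-serves all of them. A discarded client $b$ that is linked to a kept client $a$ of the same radius is then served within
$$\delta+|a-b|. \tag{3}$$
For precise $P$ this is at most $3\delta$. For separated instances we bound $|a-b|$ using the fact that both clients avoid the server that links them.

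**Lemma 3.** *Let $q$ be a point of a unit disc $S$, and let $r\ge0$ and $\delta>0$. Put*
$$R=r+\delta,\qquad k=R^2-r^2,\qquad y=r-k/2,\qquad W=\sqrt{R^2-\max\{y,0\}^2}.$$
*Consider the discs of radius $r$ that are disjoint from $S$ and $\delta$-served by $q$.*

1. *Any two of their centres are at distance at most $2W$. If $y>0$, then $W^2=k(1+r-k/4)$ and all the centres lie in one $2W\times W$ rectangle.*
2. *Let $r>0$. Then $W<r$ for $\delta<\delta_0$, and $W\le r\delta/\delta_0$ for $\delta\ge\delta_0$, with equality at $\delta=\delta_0$.*

*Proof.* Put $q$ at the origin and the centre of $S$ at $(0,-u)$, with $0\le u\le1$. A centre $p=(p_1,p_2)$ satisfies $|p|\le R$, which settles part 1 when $y\le0$. It also satisfies
$$(1+r)^2\le|p|^2+2up_2+u^2\le R^2+2up_2+1,$$
so $up_2\ge y$. If $y>0$, then $p_2\ge y$. Thus $p$ lies in a circular cap of diameter $2W$ and height $R-y\le W$. Expanding $R^2-y^2$ gives the formula for $W^2$.

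For part 2, note that $W$ is continuous and strictly increasing in $\delta$. At $\delta_0$ we have $k=t^2$ and $y=t$, so $W=r$. Finally, $W^2/\delta^2$ equals $(1+2r/\delta)(1+r-k/4)$ while $y>0$, and $(1+r/\delta)^2$ afterwards. Both expressions decrease with $\delta$. □

**Theorem 4.** *Separated uniform instances with ratio $r>0$ admit a polynomial-time $A(r)$-approximation. Separated instances with arbitrary radii admit a polynomial-time approximation with factor*
$$A(1/2)=1+\frac{2}{\sqrt{13-8\sqrt2}-1}<7.699.$$

*Proof.* Consider the uniform case first. If $\delta<\delta_0$, no two clients are linked, by Lemma 3 and disjointness. The cost is then at most $\delta$. Otherwise (3) is at most $\delta+2W\le A(r)\delta$.

For arbitrary radii, scale the instance so that $\delta=\delta_0(1/2)<0.15$. Realise each server of radius at most 1 at its centre. This $(1+\delta)$-serves every client within distance $\delta$ of that server. Remove these servers and clients. The remaining clients can still be $\delta$-served by the remaining servers, and we run REPRESENTATIVES on them.

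Suppose that $b$ is discarded because of a kept client $a$ of radius $r$, linked to it by a point $q$ of a server $S$. For the analysis, shrink $S$ to a unit subdisc containing $q$. Shrink $b$ to a subdisc $b'$ of radius $r$ that is still $\delta$-served by $q$. Since $a$ and $b'$ are disjoint and $\delta_0$ is increasing, Lemma 3 gives $r\le1/2$.

We claim that $W\le1/2$. If $y\le0$, then $2r\le\delta^2+2r\delta$, so $r<0.02$ and $W=r+\delta<1/2$. If $y>0$, then $W^2=k(1+r-k/4)$. For our fixed $\delta$, both factors are positive and increase with $r$, and their product at $r=1/2$ is $1/4$.

Hence $|a-b'|\le1$. By (3), $b'$, and therefore $b$, is served within $1+\delta=A(1/2)\,\delta$. □

### 4.3 Subalgorithm ROUNDPAIRS

To reach the factor $B(r)$, we allow a server to take two clients that it could not serve together within $\delta$. The choice of these clients is a purely combinatorial problem.

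For each server $S$, suppose we are given a set $N_S$ of clients, a family of *good pairs* in $N_S$, and a *conflict graph* on $N_S$. A client is *paired at $S$* if it belongs to a good pair of $S$. We assume the following at every server.

> (C) No two paired clients are in conflict, and no client is in conflict with two paired clients.

**Lemma 4.** *Assume (C). Suppose that the clients can be assigned so that each server $S$ receives nothing, one client of $N_S$, or a good pair. Then in polynomial time we can assign all clients so that each server $S$ receives at most two clients of $N_S$, and these are not in conflict at $S$.*

*Proof.* We maintain a feasible linear program with nonnegative variables. Each server is *open* or *closed*.

- An open server $S$ has one variable for each client of $N_S$ and one for each good pair. Their sum is at most 1.
- A closed server $S$ has one variable for each client of some set $U_S\subseteq N_S$. Their sum is at most 2. Their sum over each connected component of the conflict graph induced on $U_S$ is at most 1.
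- For each client, the variables involving it sum to 1.

We call a variable *single* or *double* according to the number of clients it involves. Initially all servers are open, and the program is feasible by hypothesis.

*Closing servers.* Compute a vertex of the feasible polytope. Suppose that some open server $S$ has no positive double variable, or at most one positive single variable. Close it, letting $U_S$ consist of the clients involved in its positive variables. Give each client's new variable the sum of the old variables of $S$ that involve this client.

No pair with a positive variable lies within one component of $U_S$. In the first case there is no such pair. In the second, $U_S$ contains at most one client that is not paired, so by (C) no component contains two paired clients. Hence the new values are feasible.

Repeat this step, computing a new vertex each time. After at most $n$ closings we reach a vertex at which every open server has at least two positive single variables and at least one positive double variable. All of these are *fractional*, that is, strictly between 0 and 1.

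*The last vertex.* Let $f_1$ and $f_2$ count the fractional single and double variables. Hold the other variables fixed. The tight constraints determine the fractional variables uniquely, so they give at least $f_1+f_2$ independent equations in them.

A client involved in a fractional variable is involved in at least two. So the clients give at most $f_1/2+f_2$ equations.

Each server gives at most half as many equations as it has fractional single variables. This is clear for an open server. For a closed server whose total is tight, subtract its tight component constraints from the total. In all cases, the equations of a closed server now have disjoint supports, unit coefficients and integer right-hand sides. Each one that contains a fractional variable therefore contains at least two.

Altogether there are at most $f_1+f_2$ equations, so all these bounds hold with equality. Thus every client is involved in zero or exactly two fractional variables. Also, the equations of each closed server partition its fractional variables into *couples*, each with sum 1.

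*Rounding.* Select every variable of value greater than $1/2$, and every variable of an open server of value exactly $1/2$. An open server has at least three positive variables, so at most one of them is selected. It receives nothing, one client, or a good pair, and a good pair is not in conflict by (C).

Each client that is still uncovered has two variables of value $1/2$ at closed servers. Each couple has only two variables. By Hall's theorem, we can select one variable for each such client, all from different couples. In total, at most one variable is selected from each couple.

The positive variables of a closed server form at most two blocks, each of them a couple or a variable of value 1. So the server receives at most two clients. Every block, except possibly the couple that comes from the total, uses the entire capacity of one component. Hence different blocks do not meet the same component, and the selected clients are not in conflict. Finally, if a client is covered twice, keep either assignment. □

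### 4.4 Algorithm SHAREDPOINTS

Let the instance be separated and uniform with ratio $0<r\le1$, and write $B=B(r)$. In this range,
$$t<3/4,\qquad t^2<0.54,\qquad \delta_0<1/4,\qquad K\le2,\qquad 1\le K/H\le2/\sqrt3.$$
From (1) we have $K-H=t^2/2$, and hence
$$L^2=(2K+\delta_0)^2-t^2(K+\delta_0). \tag{4}$$
Here $t^2\le\frac94\delta_0$ and $K+\delta_0\le\frac54K$, so the subtracted term is less than $4K\delta_0$. Thus $L\ge2K$, which gives $B\delta_0\ge1$ and $B>4$.

The algorithm handles the range
$$\delta_0\le\delta<1/(B-1). \tag{5}$$
Write $\delta=(1+\varepsilon)\delta_0$. Since $(B-1)\delta_0>3/4$, we have $0\le\varepsilon<1/3$. Put $M=K+\delta$ and $\rho=r+B\delta$. Then
$$2\rho=L+2\varepsilon B\delta_0\ \ge\ L+2\varepsilon\ \ge\ 2(K+\varepsilon). \tag{6}$$

For each server $S$, let $N_S$ consist of the clients whose centres are within $M$ of its centre. These are the clients that $S$ can $\delta$-serve. Call a pair good if one point of $S$ $\delta$-serves both members. Put $a,c\in N_S$ in conflict if $|a-c|>2\rho$.

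**Lemma 5.** *Under (5), the following hold for every server $S$.*

1. *No point of $S$ $\delta$-serves three clients.*
2. *Condition (C) holds.*
3. *Two clients of $N_S$ that are not in conflict can be $B\delta$-served by one point of $S$.*

*Proof.* We put the centre of $S$ at the origin and use the notation of Lemma 3. Since $\delta_0<r/2$, (1) gives $\delta_0^2\le t^2/5$. Therefore
$$t^2\le k=t^2+\varepsilon(t^2+\delta_0^2)+\varepsilon^2\delta_0^2\le t^2(1+0.6\varepsilon)^2. \tag{7}$$

*Part 1.* We have $k\le1.44t^2<2r$, so $y>0$. By Lemma 3 and (1),
$$W^2\le k(1+r-t^2/4)=kr^2/t^2\le1.44r^2.$$
Among three points in a $2W\times W$ rectangle, two are at distance at most $\sqrt2W<2r$. These cannot be the centres of disjoint clients.

*Part 2.* We first show that every paired client $a$ satisfies
$$|a|\le K+\varepsilon. \tag{8}$$
Let $q\in S$ $\delta$-serve $a$ and another client $b$. Put $g=(a+b)/2$ and $w=|a-b|/2\ge r$. The parallelogram law gives $|g-q|^2\le R^2-w^2$, so $|g|\le1+\sqrt{R^2-w^2}$. Using it again,
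$$\tfrac12(|a|^2+|b|^2)=|g|^2+w^2\le1+2\sqrt{R^2-w^2}+R^2\le r^2+(1+\sqrt k)^2.$$
Separation gives $|b|\ge K$, and (7) gives $1+\sqrt k\le H+0.6\varepsilon t$. Thus
$$|a|^2\le K^2+2.4\varepsilon tH+0.72\varepsilon^2t^2\le(K+\varepsilon)^2,$$
because $t<3/4$ and $H\le K$. This proves (8). By (6), no two paired clients are in conflict.

Now let $a$ and $b$ be any two distinct paired clients, and define $g$ and $w\ge r$ as before. Put $H'=\sqrt{(K+\varepsilon)^2-r^2}$, so that $H'\le H+\varepsilon K/H$. By (8), $|g|^2+w^2\le r^2+H'^2$, and so $|g|\le H'$. For every $c\in N_S$,
$$\tfrac12(|a-c|^2+|b-c|^2)=|g-c|^2+w^2\le r^2+(H'+M)^2.$$
The function $x\mapsto\sqrt{r^2+x^2}$ is 1-Lipschitz and takes the value $L$ at $H+K+\delta_0$. Hence
$$\min\{|a-c|,|b-c|\}\le L+\varepsilon(K/H+\delta_0)\le L+2\varepsilon\le2\rho.$$
So $c$ is not in conflict with both $a$ and $b$.

*Part 3.* We first note that $M^2-\rho^2\le1$. At $\delta=\delta_0$, (4) shows that the left side equals
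$$K\delta_0+\tfrac34\delta_0^2+\tfrac14t^2(K+\delta_0)<0.5+0.05+0.31.$$
Its derivative in $\delta$ is $2M-2B\rho$. This is negative throughout (5), since $M<2K\le2\rho$ and $B>4$.

Let $a,c\in N_S$ satisfy $|a-c|\le2\rho$, and let $g$ be their midpoint. If $|g|\le1$, then $g$ is the required point. Otherwise take $q=\theta g\in S$, where $\theta=1/|g|$. We have $|g-a|^2\le M^2-|g|^2$, so convexity gives
$$|q-a|^2\le\theta|g-a|^2+(1-\theta)|a|^2\le M^2-|g|\le M^2-1\le\rho^2.$$
The same holds for $c$. □

By parts 1 and 2, the hypotheses of Lemma 4 hold. SHAREDPOINTS runs ROUNDPAIRS and then places the point of each server. A server with two clients uses part 3, and a server with one client $\delta$-serves it. The cost is at most $B\delta$.

### 4.5 Combining the algorithms

Consider a separated uniform instance with ratio $0<r\le1$. We obtain cost at most $B\delta$ for every $\delta\ge h_{\min}$ as follows.

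- If $\delta<\delta_0$, REPRESENTATIVES has cost at most $\delta$.
- If $\delta_0\le\delta<1/(B-1)$, use SHAREDPOINTS.
- If $\delta\ge1/(B-1)$, realise every server at its centre, as in [9]. The cost is at most $1+\delta\le B\delta$.

Together with Theorem 4, this gives the factor $\alpha(r)$.

For $r>1$, use REPRESENTATIVES if $\delta<\delta_0$, and the centres otherwise. The factor is at most $1+1/\delta_0(1)<5.18$. For $r=0$, REPRESENTATIVES gives factor 3.

For $r\le1/3$ we have $\alpha(r)\le A(1/3)<7.11$, whereas $\alpha(0.455)>7.54$. So the continuous function $\alpha$ attains its maximum $\alpha^*$ over $(0,1]$ within $[1/3,1]$, and every ratio admits the factor $\alpha^*$. Numerical evaluation of (2) gives $\alpha^*=7.543\ldots$, at $r\approx0.4556$, where $A$ and $B$ cross. Theorem 2 supplies the matching hardness results. For $\alpha^*$, we apply it to rational ratios close to a maximiser.

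**Theorem 5.** *The following hold for the tight lower bound $h_{\min}(\tilde P,\tilde Q)$.*

1. *For every rational $r\in(0,1]$, separated uniform instances with ratio $r$ have threshold exactly $\alpha(r)$. For $r\ge1/3$, so do those in which all discs are pairwise disjoint.*
2. *In particular, pairwise disjoint unit discs have threshold*
$$\alpha(1)=\frac{\sqrt{1+\big(1+\sqrt3+\sqrt{5-2\sqrt3}\,\big)^2}-2}{2\big(\sqrt{5-2\sqrt3}-1\big)}=4.377\ldots$$
3. *Separated uniform instances with unrestricted ratio have threshold exactly $\alpha^*=\max_{0<r\le1}\alpha(r)$. So do those in which all discs are pairwise disjoint.*

## 5 Conclusions and Future Work

When both point sets are imprecise, separation makes the tight lower bound approximable within a constant, and neither half of that assumption suffices alone. When each set has a common radius, our algorithms attain the best possible worst-case factor unless P=NP.

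For arbitrary radii we have not determined the threshold. Theorems 4 and 5 place the best factor between $7.543\ldots$ and $7.699$. Our two main algorithms do not combine directly there. REPRESENTATIVES needs each kept client to be served within $\delta$, while SHAREDPOINTS only guarantees $B\delta$.

The threshold for an individual ratio $r>1$ also remains open, as does the threshold for an individual ratio $0<r<1/3$ when the discs of $\tilde Q$ must be disjoint too.

## A Proof of Lemma 1

A server and a client are *adjacent* if they are consecutive on a chain, or if they are a variable's server and one of its ports. All distances between discs below refer to their centres.

*Claim (1).* A server and a client that are not adjacent are at distance at least $1+r+T$.

*Proof.* By (H4), $1+r+T<1+M<2M$. After the scaling, only the following cases need checking.

- They lie on the same piece. Their distance is at least $3\mu\ge1+r+T$.
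- They lie on different pieces that meet at a bend or clause. The angle there is at least $90^\circ$ and the client is at least $2M$ from the meeting point. So their distance is at least $2M$.
- They lie on the two horizontal pieces of a variable. Their distance is at least $2w+M$, which is at least $1+r+T$ by (H2).
- They lie on a horizontal piece and the vertical piece of a variable. Their ordinates differ by at least $\eta+M\ge1+M$.
- The server belongs to a variable, and the client lies on one of its three pieces but is not a port. Their distance is at least $2M$. □

*Claim (2).* The three disjointness statements hold.

*Proof.* Claim (1) covers non-adjacent servers and clients. Adjacent ones are more than $\mu\ge1+r$ apart, except possibly a variable's server and its ports $a$ and $b$. These are at distance $\sqrt{w^2+\eta^2}$. This proves statement 2.

In the first four cases above, two clients are at distance at least $2\mu$, $2M$, $2w$ and $1+M$, respectively. All of these exceed $2r$ if $w>r$.

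In the same cases, two servers are at distance at least $2\mu$, $\sqrt2M$, $2M$ and $1+M$. A variable's server is at distance at least $\min\{2M,\sqrt{(w+M)^2+1}\}$ from every other server. All of these exceed 2 under the hypotheses of statement 3. □

*Claim (3).* If the formula is satisfiable, then $h_{\min}\le\delta$.

*Proof.* Fix a satisfying assignment. Realise the server of a true variable at $(0,1)$, which $\delta$-serves $a$ and $b$ by (H1). Realise the server of a false variable at $(0,-1)$, which $\delta$-serves $c$.

Every step has length at most $M$, so a chain server can $\delta$-serve either of its neighbours. On the chain of a true literal, let each server serve its neighbour towards the clause. On every other chain, let each server serve its neighbour towards the variable. All ports and interior clients are now served. Each clause has a true literal, so its client is served too. □

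*Claim (4).* If $h_{\min}<T$, then the formula is satisfiable.

*Proof.* Fix a realisation of cost less than $T$. Assign each client to a server whose point is at distance less than $r+T$ from the client's centre. By Claim (1), this server is adjacent to the client.

The two neighbours of a chain server are collinear with it and more than $2\mu\ge2(r+T)$ apart. So it receives at most one of them. By (H3), a variable's server cannot receive $c$ together with $a$ or $b$.

Declare a variable false exactly when its server receives $c$. The client of a clause is assigned to the last server of one of its chains. The preceding client on that chain must then be assigned to the preceding server, and so on, until the port is assigned to the variable's server. If the port is $c$, the literal is negative and the variable is false. If it is $a$ or $b$, the literal is positive and the variable is true. In both cases the clause is satisfied. □
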